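\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\TT}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathbf G}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\lam}{\boldsymbol\lambda}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}

\title{Tensor Codes of Optimal Redundancy and Their\\
List and Unique Decoding by Interpolation}
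\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codes of $n\times\dots\times n$ tensors of order $d\ge3$ over $\Fq$ are
studied in the tensor-rank metric. First, Roth's tensor codes (with their full
set of parity checks) are decoded in polynomial time up to half their minimum
distance, for every order and every distance. The decoder removes one mode at a
time by interpolating multi-variate linearized polynomials.
Second, this decoder is used to obtain codes of redundancy $dtn$ which have
minimum distance greater than $t$ and are list decodable from errors of rank
$t$, with a list size independent of $n$. Up to an additive term independent of
$n$, this redundancy is optimal for list decoding and meets the
Gilbert--Varshamov bound. Earlier explicit constructions need redundancy of
order at least $t^2n$. For fixed $q$ and $d$, the new codes are given in closed
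form and are decoded in deterministic polynomial time for all
$t\le c(\log n)^{1/3}$, where $c=c(q,d)>0$.
\end{abstract}

\section{Introduction}
Rank-metric codes of matrices go back to Delsarte \cite{Del}, Gabidulin
\cite{Gab} and Roth \cite{Roth91}. For matrices, explicit codes of optimal
redundancy exist for every minimum distance, and they can be decoded efficiently
up to half that distance. In 1996, Roth \cite{Roth96} extended the theory to
arrays with three or more indices, where the weight of an error is its
\emph{tensor rank}. Such \emph{tensor codes} correct multi-dimensional
crisscross errors. Their parity checks are also deterministic measurements for
identity testing and recovery of low-rank tensors \cite{FS}.

Two gaps separate tensors from matrices. The first concerns decoding: Roth
decoded his codes efficiently only for errors of very small rank. The second
concerns redundancy. For $n\times n\times n$ tensors, a random code of
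redundancy about $3tn$ has minimum distance greater than $t$, but the known
explicit codes need order $t^2n$. This gap is present even if $t$ is a constant
and $n$ grows.

In this paper, we close the first gap for all parameters of Roth's codes with
their full set of checks (Theorem~\ref{thm:roth}). We close the second gap for
every constant $t$, and more generally for $t\le c(\log n)^{1/3}$
(Theorem~\ref{thm:main}). Our codes of order $d$ have redundancy $dtn$, minimum
distance greater than $t$, and an efficient list decoder of radius $t$. No code
with lists of bounded size can improve on the coefficient $dt$. For larger $t$,
up to order $\sqrt n$, the same parameters are reached, but the running time is
exponential in $t^3$.

Our starting point is the decoding principle of Wachter-Zeh and Zeh \cite{WZ}
for interleaved Gabidulin codes. Several words affected by a common low-rank
error are interpolated jointly by linearized polynomials without mixed terms.
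The entire solution space of the interpolation is kept, and its common roots
are found by linear algebra. We apply this principle to the slices of an error
tensor, which form an interleaved word. The new codes then rest on one
observation: the Roth syndromes of all errors of rank at most $t$ lie on an
algebraic cone of dimension at most $dt$ over $\mathbb F_{q^n}$, and the
definition of this cone does not involve $n$. Hence $dt$ linear combinations of
the syndrome entries are enough, and a second interpolation recovers the rest.

Section~\ref{sec:prelim} fixes the notation and reviews earlier work.
Section~\ref{sec:principle} contains the interpolation and root-finding steps,
and Section~\ref{sec:roth} applies them to Roth's codes. The codes of optimal
redundancy are constructed and decoded in Section~\ref{sec:opt}.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries and Known Approaches}\label{sec:prelim}

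\subsection{Definitions and Notations}
Let $\K=\mathbb F_{q^n}=\Fq(\theta)$ be given by the minimal polynomial of
$\theta$, and identify $\K$ with $\Fq^n$. For $e\in\mathbb Z$, let $a^{[e]}$
denote the image of $a\in\K$ under the $e$-th power of the automorphism
$a\mapsto a^q$. For vectors, this is applied entrywise. Subspaces, dimensions,
linear independence and tensor products refer to $\Fq$ unless another field is
named. If $b_1,\dots,b_r\in\K$ are linearly independent and $e$ runs through
$r$ consecutive integers, then the \emph{Moore matrix} $(b_c^{[e]})_{e,c}$ is
invertible \cite{LN}.

Let $\TT_d=\K^{\otimes d}$. A tensor $a_1\otimes\dots\otimes a_d$ is called
\emph{simple}. For a subspace $\U\subseteq\TT_d$, let $\rk\U$ be the least
number of simple tensors whose span contains $\U$, and call
\[
\ex\U=\rk\U-\dim\U\ge0
\]
the \emph{excess} of $\U$. The \emph{rank} $\rk T$ of a tensor $T$ is the rank
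of its span, and the distance of $T$ and $T'$ is $\rk(T-T')$. A code
$\mathsf C\subseteq\TT_d$ has \emph{redundancy} $n^d-\log_q|\mathsf C|$. It is
\emph{$(t,L)$-list decodable} if each ball of radius $t$ contains at most $L$
codewords.

For $N\in V\otimes W$, the \emph{column space} $\col N$ is the smallest
subspace $M\subseteq V$ with $N\in M\otimes W$. For each basis
$m_1,\dots,m_r$ of $\col N$, we have $N=\sum_cm_c\otimes b_c$ with unique
$b_c\in W$, and the $b_c$ are linearly independent.

Let $M\subseteq\K^s$ be a subspace with basis $\m_1,\dots,\m_r$. For
$\nu\ge1$, consider the $\nu s\times r$ matrix whose $c$-th column stacks
$\m_c^{[0]},\dots,\m_c^{[\nu-1]}$. Its rank over $\K$ does not depend on the
basis and is denoted by $r_\nu(M)$. In particular, $r_1(M)$ is the
$\K$-dimension of the $\K$-span of $M$. The \emph{index} $\ind M$ is the least
$\nu\ge1$ with $r_\nu(M)=\dim M$. Passing to a subspace does not increase the
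index.

\begin{lemma}[Growth of the Block Moore Matrix]\label{lem:growth}
If $r_\nu(M)<\dim M$, then $r_{\nu+1}(M)>r_\nu(M)$. Consequently,
$\ind M\le\dim M-r_1(M)+1$.
\end{lemma}
\begin{proof}
Let $R_\nu\subseteq\K^r$ be the row space of the matrix above. If
$R_{\nu+1}=R_\nu$, then $R_\nu$ is stable under the Frobenius map, and so is
$R_\nu^\perp$. The reduced echelon basis of $R_\nu^\perp$ therefore has entries
in $\Fq$. Any vector of this basis would be a linear dependence among the
$\m_c$. Hence $R_\nu^\perp=0$.
\end{proof}

\subsection{Tensor Codes}
For $e=(e_1,\dots,e_{d-1})\in\mathbb N^{d-1}$, where $0\in\mathbb N$, put
$|e|=\sum_ie_i$. Define the $\Fq$-linear \emph{check} $S_e:\TT_d\to\K$ by
\[
S_e(a_1\otimes\dots\otimes a_d)=a_1^{[e_1]}\cdots a_{d-1}^{[e_{d-1}]}\,a_d .
\]
We call $|e|$ its \emph{level}. For $d=1$, the only check is the identity, and
it has level zero.

\begin{definition}[Roth's Tensor Code \cite{Roth96}]\label{def:roth}
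For $\mu\ge2$, let
\[
\mathsf{Roth}[d;n,\mu]=\{T\in\TT_d:\ S_e(T)=0\text{ whenever }|e|\le\mu-2\}.
\]
\end{definition}
The redundancy of this code is at most $\binom{\mu+d-3}{d-1}n$. For $d=2$, it
is a Gabidulin code. Over small fields, Roth shows that some checks can be
omitted. We always keep all of them.

The next lemma is Roth's distance bound, together with a Singleton-type
consequence in the manner of Kruskal \cite{Kr}. We include the proof since both
forms are needed.

\begin{lemma}[Minimum Distance]\label{lem:dist}
Let $j\ge0$, and let $\U\ne0$ be a subspace of $\TT_d$ on which all checks of
level less than $j$ vanish. Then,
(i) $\rk U\ge j+1$ for every non-zero $U\in\U$, and
(ii) $\dim\U\le\rk\U-j$.
\end{lemma}
\begin{proof}
Take $\rk\U$ linearly independent simple tensors whose span contains $\U$. The
span of any $\rk\U-\dim\U+1$ of them meets $\U$ non-trivially. Hence (i)
implies (ii).

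We prove (i) by induction on $d$. For $d=1$, the hypothesis forces $j=0$. For
$d\ge2$, write $U=\sum_{c=1}^ra_c\otimes U_c$, where the $a_c\in\K$ and the
$U_c\in\TT_{d-1}$ are both linearly independent. The span of the $U_c$ has
dimension $r$ and rank at most $\rk U$. If $r>j$, we are done. Otherwise, for
$|f|<j-r+1$, we have $\sum_ca_c^{[e]}S_f(U_c)=0$ for $e=0,\dots,r-1$, and thus
$S_f(U_c)=0$ for all $c$. Now (ii) for order $d-1$ gives
$r\le\rk U-(j-r+1)$.
\end{proof}

Thus, $\mathsf{Roth}[d;n,\mu]$ has minimum distance at least $\mu$. For
$\mu\le n$, equality holds, as is seen from the product of a simple tensor with
a Gabidulin codeword of rank $\mu$.

\begin{lemma}[Volume Bound]\label{lem:volume}
Let $d\ge2$ and $t\le n$. A ball of radius $t$ in $\TT_d$ contains between
$q^{dt(n-t)}$ and $q^{dtn}$ tensors. Hence, every $(t,L)$-list decodable code,
linear or not, has redundancy at least $dt(n-t)-\log_qL$.
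\end{lemma}
\begin{proof}
The upper bound counts the choices of the vectors $a_{u,i}$ in
$T=\sum_{u=1}^ta_{u,1}\otimes\dots\otimes a_{u,d}$. For the lower bound, let
the first $t$ coordinates of each $a_{u,i}$ form the $u$-th unit vector. Fixing
all indices of $T$ except the $i$-th to the value $u$ returns $a_{u,i}$, so
different choices give different tensors. The last claim follows by averaging
over the center of the ball.
\end{proof}
The Gilbert--Varshamov argument yields a code of minimum distance greater than
$t$ whose redundancy is about the logarithm of this volume, that is, about
$dtn$.

\subsection{Known Approaches}
Roth \cite{Roth96} gave decoders for errors of rank one and two. Extending his
method leads to a complexity which is exponential in the decoding radius, see
\cite{BCF}. Byrne, Couvreur and Fran\c{c}ois \cite{BCF} recently obtained
polynomial-time decoders for a generalization of Roth's family, with guarantees
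expressed through the slice and fibre spaces of the error. One of them extends
the interleaved decoder of Loidreau and Overbeck \cite{LO}. To our knowledge,
no polynomial-time decoder was known which reaches half the distance of
$\mathsf{Roth}[d;n,\mu]$ for all $\mu$ and $d$.

Forbes and Shpilka \cite{FS} constructed different codes, with redundancy
$dn\,t^{O(\log d)}$ over large fields, and gave a recovery algorithm for them.
For $d=3$, both their bound and Roth's are at least of order $t^2n$. This is
unavoidable for any argument which uses only that the two flattenings
$1|23$ and $12|3$ have rank at most $t$, because every tensor in the
$t^2n$-dimensional space $\Fq^t\otimes\Fq^n\otimes\Fq^t$ has this property.

Several tools used below are borrowed. Section~\ref{sec:principle} is a
syndrome version of the interpolation of \cite{WZ}, and it is related to the
key equations in \cite{LO,SB}. Recovering a tensor mode by mode is familiar
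from learning multiplicity automata \cite{BBBKV}. Lemma~\ref{lem:excess} is an
instance of the substitution method \cite{BCS}. Avoiding a variety by as many
linear forms as its dimension is Noether normalization; for its use in
derandomization, see \cite{HS,Guo}. Applied directly to the tensors of rank at
most $t$, it involves a variety of dimension about $dtn$. We apply it to the
syndromes, where dimension and degree are independent of $n$.

\section{Principle of Interpolation-Based Decoding}\label{sec:principle}
An \emph{$s$-interleaved error} is an element
$N=\sum_c\m_c\otimes b_c\in\K^s\otimes\K$, that is, a stack of $s$ matrices of
size $n\times n$. Its syndromes are the vectors
\[
\sigma(e)=\big(\sigma_1(e),\dots,\sigma_s(e)\big)=\sum_c\m_c^{[e]}\,b_c\in\K^s,
\qquad e\ge0 .
\]
A subspace $M_0\subseteq\K^s$ is known in advance and is treated as erased. The
task of this section is to compute
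\[
M_1=M_0+\col N
\]
from $\sigma(0),\dots,\sigma(\nu+\tau-1)$, given integers $\nu$ and $\tau$ with
\begin{equation}\label{eq:promise}
\ind M_1\le\nu,\qquad \dim M_1-\dim M_0\le\tau .
\end{equation}

\subsection{Interpolation Step}
\begin{problem}[Interpolation Step]\label{prob:int}
Find a $\K$-basis of the space of all polynomials
\[
Q(y_1,\dots,y_s)=\sum_{i=1}^s\sum_{e=0}^{\nu}\lambda_{i,e}\,y_i^{[e]},
\qquad\lambda_{i,e}\in\K,
\]
which satisfy:
\begin{itemize}
\item $Q(\m)=0$ for each vector $\m$ of a basis of $M_0$,
\item $\sum_{i,e}\lambda_{i,e}\,\sigma_i(e+h)^{[-h]}=0$ for $h=0,\dots,\tau-1$.
\end{itemize}
\end{problem}
This is a homogeneous linear system over $\K$ with $s(\nu+1)$ unknowns.

\begin{lemma}[Solutions of the Interpolation Step]\label{lem:int}
If \eqref{eq:promise} holds, then a polynomial $Q$ of the above form satisfies
the constraints of Problem~\ref{prob:int} if and only if it vanishes on $M_1$.
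\end{lemma}
\begin{proof}
The map $Q:\K^s\to\K$ is $\Fq$-linear. For any representation
$N=\sum_c\m_c\otimes b_c$, the second constraint reads
\begin{equation}\label{eq:key}
\sum_cQ(\m_c)\,b_c^{[-h]}=0,\qquad h=0,\dots,\tau-1 .
\end{equation}
Choosing all $\m_c$ in $\col N$ proves the ``if'' part.

For the converse, let $\m_1,\dots,\m_{\tau'}$ extend a basis of $M_0$ to a
basis of $M_1$, so that $\tau'\le\tau$. The image of $N$ in
$(\K^s/M_0)\otimes\K$ has column space $M_1/M_0$. Therefore,
$N=N_0+\sum_{c\le\tau'}\m_c\otimes b_c$ with $N_0\in M_0\otimes\K$ and linearly
independent $b_c$. By the first constraint, $N_0$ does not contribute to
\eqref{eq:key}. The Moore matrix of the $b_c$ is invertible, so $Q(\m_c)=0$ for
all $c\le\tau'$.
\end{proof}

\subsection{Root-Finding Step}
As in \cite{WZ}, we use all solutions of the interpolation step. Their common
roots in $\K^s$ are found from a linear system over $\Fq$ with $sn$ unknowns.

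\begin{lemma}[Common Roots]\label{lem:roots}
If \eqref{eq:promise} holds, then the set of common roots of the solutions of
Problem~\ref{prob:int} is exactly $M_1$.
\end{lemma}
\begin{proof}
The common roots form a subspace $M_2$, which contains $M_1$ by
Lemma~\ref{lem:int}. The polynomials of the given form which vanish on a
subspace $M$ have codimension $r_{\nu+1}(M)$. These polynomials are the same
for $M_1$ and $M_2$. Hence,
\[
\dim M_1=r_\nu(M_1)\le r_\nu(M_2)\le r_{\nu+1}(M_2)=r_{\nu+1}(M_1)=\dim M_1 .
\]
In particular, $r_\nu(M_2)=r_{\nu+1}(M_2)$. Lemma~\ref{lem:growth} gives
$\dim M_2=r_\nu(M_2)=\dim M_1$.
\end{proof}

\section{Decoding Roth's Codes up to Half the Minimum Distance}\label{sec:roth}

\subsection{Removing One Mode}
Let $U_1,\dots,U_s\in\TT_k$, $k\ge2$, be unknown linearly independent tensors
with span $\U$. We regard the tuple as an element
$U\in\K^s\otimes\TT_{k-1}$ and put $M=\col U\subseteq\K^s$. For a basis
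$\m_1,\dots,\m_{s'}$ of $M$, we have
\begin{equation}\label{eq:peel}
U=\sum_{c=1}^{s'}\m_c\otimes U'_c
\end{equation}
with linearly independent $U'_c\in\TT_{k-1}$. Their span $\U'$ consists of the
contractions $(\varphi\otimes\mathrm{id})U$, where $\varphi$ runs through the
$\Fq$-linear forms on $M$.

Passing from $\U$ to $\U'$ will consume $\ind M-1$ levels of checks. The
following lemma shows that the excess pays for this loss. It is the reason why
the decoding radius does not shrink as the order grows.

\begin{lemma}[Decrease of the Excess]\label{lem:excess}
We have $\rk\U'\le\rk\U$ and $\ex\U'\le\ex\U-(\ind M-1)$.
\end{lemma}
\begin{proof}
Let $R=\rk\U$, and let $\U$ lie in the span of the non-zero simple tensors
$b_u\otimes Z_u$, $u=1,\dots,R$, where $b_u\in\K$. Then
$U=\sum_u\mathbf p_u\otimes Z_u$ with $\mathbf p_u=b_u\boldsymbol\gamma_u$ and
$\boldsymbol\gamma_u\in\Fq^s$. Since the $U_i$ are linearly independent, the
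$\boldsymbol\gamma_u$ span $\Fq^s$. Thus, the $\mathbf p_u$ span $\K^s$ over
$\K$.

Put $\kappa=r_1(M)\le s$. Choose $s-\kappa$ of the $\mathbf p_u$ which are
$\K$-linearly independent modulo the $\K$-span of $M$. Their $\Fq$-span meets
$M$ trivially. Hence, each linear form on $M$ extends to a form $\varphi$ on
$\K^s$ which vanishes on the chosen vectors. The contraction
$\sum_u\varphi(\mathbf p_u)Z_u$ then involves only the remaining $Z_u$.
Therefore, $\rk\U'\le R-(s-\kappa)$ and
\[
\ex\U'\le R-s+\kappa-s'=\ex\U-(s'-\kappa).
\]
By Lemma~\ref{lem:growth}, $s'-\kappa\ge\ind M-1$.
\end{proof}

\begin{lemma}[Reduction of the Order]\label{lem:step}
Let integers $t,\ell$ and the values $S_e(U_i)$ for all $i$ and all
$|e|\le\ell$ be given. Assume that
\begin{equation}\label{eq:inv}
\rk\U\le t\qquad\text{and}\qquad\ell\ge t+\ex\U .
\end{equation}
Then, we can compute a basis of $M$ and, for this basis, the values
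$S_f(U'_c)$ for all $c$ and all $|f|\le\ell'=\ell-\ind M+1$. Moreover,
\eqref{eq:inv} holds for $\U'$ and $\ell'$.
\end{lemma}
\begin{proof}
The last claim follows from Lemma~\ref{lem:excess}. Since $\ex\U'\ge0$, that
lemma also gives
\[
\ind M\le\ex\U+1\le\nu,\qquad\text{where }\nu=\ell-t+1 .
\]
For $f\in\mathbb N^{k-2}$, consider the $s$-interleaved error
$N_f=\sum_c\m_c\otimes S_f(U'_c)$. Its column space lies in $M$. Its syndromes
\begin{equation}\label{eq:synd}
\sigma_f(e)=\sum_c\m_c^{[e]}S_f(U'_c)
=\big(S_{(e,f)}(U_1),\dots,S_{(e,f)}(U_s)\big)
\end{equation}
are known for $0\le e\le\ell-|f|$.

Let $M_{<j}=\sum_{|f|<j}\col N_f$. We claim that
\begin{equation}\label{eq:codim}
\dim M-\dim M_{<j}\le t-j,\qquad j=0,\dots,t .
\end{equation}
The linear forms $\varphi$ on $M$ which vanish on $M_{<j}$ correspond
bijectively to the tensors $U'_\varphi=\sum_c\varphi(\m_c)U'_c$ of a subspace
of $\U'$. This subspace has dimension $\dim M-\dim M_{<j}$ and rank at most
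$t$. For $|f|<j$, we have
$S_f(U'_\varphi)=(\varphi\otimes\mathrm{id})N_f=0$. If the subspace is
non-zero, then \eqref{eq:codim} follows from Lemma~\ref{lem:dist}(ii), and
otherwise it is trivial.

We now compute these spaces in turn, starting from $M_{<0}=0$. Let $j<t$ and
$|f|=j$. Apply Section~\ref{sec:principle} to $N_f$ with $M_0=M_{<j}$, the above
$\nu$, and $\tau=t-j$. The conditions \eqref{eq:promise} hold because
$M_1\subseteq M$ and because of \eqref{eq:codim}. The required syndromes are
available, since $\nu+\tau-1=\ell-j$. By Lemma~\ref{lem:roots}, we obtain
$M_{<j}+\col N_f$. Adding these spaces over all $f$ of level $j$ gives
$M_{<j+1}$. By \eqref{eq:codim}, $M_{<t}=M$.

Finally, choose a basis of $M$ and compute $\ind M$. For $|f|\le\ell'$, the
equations \eqref{eq:synd} with $0\le e<\ind M$ are known. By the definition of
the index, they determine the values $S_f(U'_c)$ uniquely.
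\end{proof}

\subsection{The Decoder}
Let an error $T$ with $1\le\rk T\le t$ be added to a codeword of
$\mathsf{Roth}[d;n,2t+1]$. The receiver knows $S_e(T)$ for $|e|\le2t-1$. The
span of $T$ has excess at most $t-1$, so \eqref{eq:inv} holds with $s=1$ and
$\ell=2t-1$. After $d-1$ applications of Lemma~\ref{lem:step}, the remaining
tensors have order one and are equal to their checks of level zero.
Substituting back into \eqref{eq:peel} gives $T$. The case $T=0$ is recognized
by Lemma~\ref{lem:dist}(i).

Throughout, we have $s\le t$ and $\nu\le t$. Hence, each linear system has size
polynomial in $t$ and $n$, and each mode needs at most a constant number of
systems per check. The result is stated in Theorem~\ref{thm:roth} and
Algorithm~\ref{alg:roth}.

\begin{theorem}[Unique Decoding of Roth's Codes]\label{thm:roth}
Let $d\ge2$, $t\ge1$ and $w=\binom{2t+d-2}{d-1}$, and let $q$ and $n$ be
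arbitrary. Every $T\in\TT_d$ of rank at most $t$ can be recovered
deterministically from the $w$ values $S_e(T)$, $|e|\le2t-1$, in the nested
form \eqref{eq:peel}. The number of operations in $\Fq$ is polynomial in $d$,
$t$, $n$, $w$ and $\log q$. In particular, $\mathsf{Roth}[d;n,\mu]$ can be
decoded in polynomial time from all errors of rank at most
$\lfloor(\mu-1)/2\rfloor$.
\end{theorem}

\begin{algo}[Recovery from the Roth Syndrome]\label{alg:roth}
Input: the values $S_e(T)$, $|e|\le2t-1$.
\begin{enumerate}
\item If all values are zero, return $0$. Otherwise, set $s=1$ and $\ell=2t-1$.
\item For $k=d,d-1,\dots,2$:
\begin{enumerate}
\item For $j=0,\dots,t-1$ and each $f$ of level $j$, solve
Problem~\ref{prob:int} for the syndromes \eqref{eq:synd} with $M_0=M_{<j}$,
$\nu=\ell-t+1$ and $\tau=t-j$. The common roots for all such $f$ span
$M_{<j+1}$.
\item Store a basis of $M=M_{<t}$. Solve \eqref{eq:synd} for the new checks,
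set $s=\dim M$, and decrease $\ell$ by $\ind M-1$.
\end{enumerate}
\item Assemble $T$ by \eqref{eq:peel} and return it.
\end{enumerate}
On an arbitrary input, declare a failure if a computed space has dimension
greater than $t$, if $M=0$, if $\ell<t$, or if a linear system has no solution.
\end{algo}
The algorithm does not search for a decomposition of $T$ into simple tensors.

\section{Codes of Optimal Redundancy}\label{sec:opt}
Fix $d\ge3$ and $t\ge1$, and put
\begin{equation}\label{eq:param}
v=dt,\qquad w=\binom{2t+d-2}{d-1},\qquad \delta=d\,q^{2t-1},\qquad
D=\delta^{v},\qquad E=vD .
\end{equation}
None of these numbers depends on $n$. Note that $w\le(2t)^{d-1}\le D$ and
$E\le D^2$. Let $\mathbf S(T)\in\K^w$ be the vector of all $S_e(T)$ with
$|e|\le2t-1$, in a fixed order.

\begin{definition}[Projected Tensor Code]\label{def:proj}
For $\G\in\K^{v\times w}$, let
$\mathsf C(\G)=\{T\in\TT_d:\ \G\cdot\mathbf S(T)=\mathbf 0\}$.
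\end{definition}
This is an $\Fq$-linear code of redundancy at most $vn=dtn$.

\subsection{The Cone of Syndromes}
In $v$ indeterminates $X_{u,i}$, where $1\le u\le t$ and $1\le i\le d$, define
\[
\Phi_e=\sum_{u=1}^tX_{u,1}^{q^{e_1}}\cdots X_{u,d-1}^{q^{e_{d-1}}}\,X_{u,d},
\qquad |e|\le2t-1 .
\]
These are ordinary polynomials over $\Fq$ of degree at most $\delta$. They form
a map $\Phi:\Kb^{\,v}\to\Kb^{\,w}$, where $\Kb$ is the algebraic closure of
$\K$. Let $\X$ be the Zariski closure of its image. If
$T=\sum_{u\le t}a_{u,1}\otimes\dots\otimes a_{u,d}$, then
$\mathbf S(T)=\Phi((a_{u,i}))$. Hence,
\begin{equation}\label{eq:incone}
\rk T\le t\quad\Longrightarrow\quad\mathbf S(T)\in\X .
\end{equation}
The variety $\X$ is irreducible and defined over $\Fq$. It is a cone, because
$\Phi$ is linear in the variables $X_{u,d}$. Its dimension $k$ satisfies
$1\le k\le v$, and its degree is at most $D$ by Lemma~\ref{lem:degree} in the
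appendix.

We use the \emph{Chow form} (or Cayley form) of $\X$, see
\cite[Ch.~X]{HP}. It is a polynomial $\Ch(\uu_1,\dots,\uu_k)$ in $k$ vectors of
length $w$, homogeneous of degree $\deg\X$ in each vector, such that
\begin{equation}\label{eq:chow}
\Ch(\uu_1,\dots,\uu_k)=0\iff
\uu_1\cdot\x=\dots=\uu_k\cdot\x=0\text{ for some }\x\in\X\setminus\{\mathbf 0\}.
\end{equation}
It is determined by $\X$ up to a scalar. Since $\X$ is stable under the
Frobenius map, scaling one coefficient to $1$ puts all coefficients in $\Fq$.

We call $\G$ \emph{admissible} if $\G\x\ne\mathbf 0$ for all non-zero
$\x\in\X$.

\subsection{Interpolation Step}
The second interpolation relates the known checks to one unknown linear
combination of the entries of the Roth syndrome.

\begin{problem}[Interpolation Step for Projected Codes]\label{prob:proj}
Given $\G$ and $\lam\in\K^w$, find $Q_{\lam}\in\K[Y_1,\dots,Y_v,Z]$ such that:
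\begin{itemize}
\item $Q_{\lam}$ is homogeneous of degree $E$, and the coefficient of $Z^E$ is $1$,
\item $Q_{\lam}(\G\Phi,\ \lam\cdot\Phi)$ is the zero polynomial in the $X_{u,i}$.
\end{itemize}
\end{problem}
This is a linear system over $\K$ with at most $(E+1)^v$ unknowns and at most
$(E\delta+1)^v$ equations. It can be set up and solved with $D^{O(v)}$
operations in $\K$. Every solution satisfies
$Q_{\lam}(\G\x,\lam\cdot\x)=0$ for all $\x\in\X$.

\begin{lemma}[Existence of the Interpolation Polynomial]\label{lem:monic}
If $\G$ is admissible, then Problem~\ref{prob:proj} is solvable for every
$\lam$. Conversely, if it is solvable for the $w$ unit vectors, then $\G$ is
admissible.
\end{lemma}
\begin{proof}
Let $\G$ be admissible. A vector space over $\Kb$ is not a finite union of
proper subspaces. Therefore, Lemma~\ref{lem:cut} in the appendix applies to the
$\Kb$-row space of $\G$ and yields vectors $\uu_1,\dots,\uu_k$ in it with
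$\Ch(\uu_1,\dots,\uu_k)\ne0$. Write $\uu_l\cdot\x=\eta_l(\G\x)$ with linear
forms $\eta_l$, and put
\[
Q(Y,Z)=\frac{\Ch\big(Z\uu_1-\eta_1(Y)\lam,\ \dots,\ Z\uu_k-\eta_k(Y)\lam\big)}
{\Ch(\uu_1,\dots,\uu_k)} .
\]
This polynomial is homogeneous of degree $k\deg\X\le E$, and
$Q(0,Z)=Z^{k\deg\X}$. Let $\x\in\X$ be non-zero, and substitute $Y=\G\x$ and
$Z=\lam\cdot\x$. Each of the $k$ arguments of $\Ch$ is then orthogonal to $\x$,
so $Q(\G\x,\lam\cdot\x)=0$ by \eqref{eq:chow}. The same holds for
$\x=\mathbf 0$ by homogeneity. Multiplying $Q$ by a power of $Z$ gives a
solution over $\Kb$. Since the linear system has coefficients in $\K$, it also
has a solution over $\K$.

Conversely, let $\x\in\X$ with $\G\x=\mathbf 0$. For each unit vector $\lam$,
we get $0=Q_{\lam}(\mathbf 0,\lam\cdot\x)=(\lam\cdot\x)^E$. Hence
$\x=\mathbf 0$.
\end{proof}

\begin{lemma}[Choice of the Checks]\label{lem:choice}
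For $\alpha_1,\dots,\alpha_v\in\K$, let $\G$ be the Vandermonde matrix with
rows $(1\ \alpha_l\ \dots\ \alpha_l^{w-1})$.
\begin{enumerate}
\item[(i)] If $n\ge D^{2v}$, then the choice $\alpha_l=\theta^{D^{2(l-1)}}$
makes $\G$ admissible.
\item[(ii)] If $q^n\ge D^2$, then an admissible choice can be found
deterministically with $D^{O(v)}$ operations in $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\uu(A)=(1\ A\ \dots\ A^{w-1})$ and
\[
F(A_1,\dots,A_k)=\Ch\big(\uu(A_1),\dots,\uu(A_k)\big)\in\Fq[A_1,\dots,A_k].
\]
A non-zero vector is orthogonal to $\uu(\alpha)$ for at most $w-1$ values
$\alpha\in\Kb$. Thus, Lemma~\ref{lem:cut} applies to the set of all
$\uu(\alpha)$ and shows that $F\ne0$. The degree of $F$ in each variable is at
most $D(w-1)<D^2$. By \eqref{eq:chow}, $\G$ is admissible whenever
$F(\alpha_1,\dots,\alpha_k)\ne0$.

For (i), the substitution $A_l=A^{D^{2(l-1)}}$ maps distinct monomials of $F$
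to distinct powers of $A$. The result is a non-zero polynomial over $\Fq$ of
degree less than $D^{2k}\le n$. It does not vanish at $\theta$, whose minimal
polynomial has degree $n$.

For (ii), fix a subset of $\K$ with $D^2$ elements. By the degree bound on $F$,
some $v$-tuple from this subset is admissible. We try all $D^{2v}$ tuples and
test each by Lemma~\ref{lem:monic}.
\end{proof}

\subsection{Root-Finding Step}
Given $\y\in\K^v$, each entry of a vector $\x\in\X$ with $\G\x=\y$ is a root of
a known univariate polynomial of degree $E$. The next lemma combines these
roots without letting the number of candidates grow.

\begin{lemma}[Candidates for the Roth Syndrome]\label{lem:cand}
Let $\G$ be admissible and $q^n\ge D^9$. Given $\y\in\K^v$, we can compute a
set of at most $E$ vectors which contains every $\x\in\X\cap\K^w$ with
$\G\x=\y$. The computation is deterministic and takes time polynomial in $n$
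and $D^v$.
\end{lemma}
\begin{proof}
For $i=0,\dots,w$, we compute a set $\Lambda_i\subseteq\K^i$ of size at most
$E$ which contains the first $i$ entries of every such $\x$. The set
$\Lambda_0$ consists of the empty vector.

Given $\Lambda_{i-1}$, solve Problem~\ref{prob:proj} for the $i$-th unit vector
$\lam$, and let $R_i$ be the set of roots of $Q_{\lam}(\y,Z)$ in $\K$. This
polynomial is monic of degree $E$. Its roots can be found deterministically in
time polynomial in $E$, $n$ and $q$ \cite{Ber}, and $q\le D$. The set
$\Lambda=\Lambda_{i-1}\times R_i$ contains all required prefixes and has at
most $E^2$ elements.

Next, find $\beta\in\K$ such that $\x\mapsto\sum_{h=1}^i\beta^{h-1}x_h$ is
injective on $\Lambda$. Each pair of elements excludes fewer than $w$ values of
$\beta$, so fewer than $wE^4\le D^9$ values are excluded in total. Hence,
$\beta$ is found among any $D^9$ elements of $\K$. Solve
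Problem~\ref{prob:proj} for $\lam'=(1\ \beta\ \dots\ \beta^{i-1}\ 0\ \dots\ 0)$.
Let $\Lambda_i$ consist of those elements of $\Lambda$ for which
$\sum_h\beta^{h-1}x_h$ is a root of $Q_{\lam'}(\y,Z)$. No required prefix is
lost, and $|\Lambda_i|\le E$ by injectivity. The output is $\Lambda_w$.
\end{proof}

\subsection{List and Unique Decoding}
Let $\G$ be admissible. If $T\in\mathsf C(\G)$ has rank at most $t$, then
$\mathbf S(T)=\mathbf 0$ by \eqref{eq:incone}, and thus $T=0$ by
Lemma~\ref{lem:dist}(i). Hence, the minimum distance is greater than $t$.

Now let $R$ be a received tensor and $\y=\G\cdot\mathbf S(R)$. The codewords in
distance at most $t$ from $R$ are the tensors $R-T$ with $\rk T\le t$ and
$\G\cdot\mathbf S(T)=\y$. By \eqref{eq:incone}, the vector $\mathbf S(T)$ is
one of the at most $E$ candidates of Lemma~\ref{lem:cand}. By
Theorem~\ref{thm:roth}, it determines $T$, and Algorithm~\ref{alg:roth} returns
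$T$ on this candidate.

To discard false candidates, we have to test whether a tensor has rank at most
$t'$, where $t'\le t$. We compute its column space in each of the $d$ modes and
reject if one of them has dimension greater than $t$. Otherwise, projecting the
factors of a shortest decomposition shows that they can be taken from these
spaces. It then suffices to try at most $q^{dt^2}\le D$ choices of factors.

Finally, $n\ge D^{2v}$ implies $q^n\ge n^2\ge D^9$. Together with
Lemmas~\ref{lem:volume} and \ref{lem:choice}, this proves our main result. The
decoder is written out as Algorithm~\ref{alg:list}.

\begin{theorem}[Tensor Codes of Optimal Redundancy]\label{thm:main}
Let $q$ be a prime power, $d\ge3$, $t\ge1$ and $D=(d\,q^{2t-1})^{dt}$. For
every $n\ge9\log_qD$, there is a linear code
$\mathsf C\subseteq(\Fq^n)^{\otimes d}$ with the following properties.
\begin{enumerate}
\item[(i)] Its redundancy is at most $dtn$, and its minimum distance is at
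least $t+1$.
\item[(ii)] It is $(t,L)$-list decodable with $L=dtD$. Every $(t,L)$-list
decodable code has redundancy at least
\[
dtn-dt^2-\log_qL=dtn-O\big(dt(t+\log d)\big).
\]
\item[(iii)] Construction, list decoding up to radius $t$, and unique decoding
up to radius $\lfloor t/2\rfloor$ take deterministic time polynomial in $n^d$
and $D^{dt}$.
\item[(iv)] If $n\ge D^{2dt}$, then all running times are polynomial in the
code length $n^d$, and the code is given in closed form by
\[
\sum_{i=1}^{w}\theta^{(i-1)D^{2(l-1)}}\,\mathbf S(T)_i=0,\qquad l=1,\dots,dt .
\]
\end{enumerate}
For fixed $q$ and $d$, the condition in (iv) holds for all
$1\le t\le c(\log n)^{1/3}$, where $c=c(q,d)>0$.
\end{theorem}

\begin{algo}[List Decoding of $\mathsf C(\G)$]\label{alg:list}
Input: a received tensor $R$ and a radius $t'\le t$.
\begin{enumerate}
\item Compute $\y=\G\cdot\mathbf S(R)$.
\item Compute the set $\Lambda_w$ by interpolation and root-finding as in
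Lemma~\ref{lem:cand}.
\item Run Algorithm~\ref{alg:roth} on each element of $\Lambda_w$.
\item For each returned tensor $T$ with $\G\cdot\mathbf S(T)=\y$ and
$\rk T\le t'$, output $R-T$.
\end{enumerate}
For $t'=\lfloor t/2\rfloor$, at most one codeword is returned.
\end{algo}

\begin{example}[Errors of Rank Ten]
Consider errors of rank at most $10$ in $n\times n\times n$ tensors, for large
$n$. The code $\mathsf{Roth}[3;n,21]$ corrects them with redundancy $210n$, and
by Theorem~\ref{thm:roth}, it does so efficiently. Theorem~\ref{thm:main} with
$t=20$ corrects them uniquely with redundancy $60n$. With $t=10$, it list
decodes them with redundancy $30n$, whereas any code with bounded lists needs
$30n-O(1)$. For order $5$, the three redundancies are $8855n$, $100n$ and
$50n$. The constants in Theorem~\ref{thm:main} are very large, so this
comparison is asymptotic. Algorithm~\ref{alg:roth} involves no such constants.
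\end{example}

\section{Conclusion and Outlook}\label{sec:concl}
Joint interpolation of the slices of an error tensor decodes Roth's codes up to
half their minimum distance in polynomial time, for all orders. Projecting
Roth's syndrome onto $dt$ checks over $\mathbb F_{q^n}$ preserves the distance
$t+1$ and list decodability at radius $t$. For every fixed radius, this gives
explicit and efficiently list decodable tensor codes whose redundancy is
optimal up to an additive constant.

Three questions are not settled here. First, the running times in
Theorem~\ref{thm:main} are polynomial only if $q^{t^3}$ is polynomial in $n$,
and it is open whether explicit codes of redundancy $O(tn)$ exist when $t$ is a
small power of $n$. Second, for unique decoding, a factor of about two remains
between our redundancy, which is that of the Gilbert--Varshamov bound, and the
volume bound. Third, Theorem~\ref{thm:roth} does not cover the variants of
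Roth's codes in which checks are omitted over small fields.

\section*{Appendix}
The following two facts are standard. They are stated for the cone $\X$ of
dimension $k$ from Section~\ref{sec:opt}.

\begin{lemma}[Degree of the Cone]\label{lem:degree}
We have $\deg\X\le\delta^k\le D$.
\end{lemma}
\begin{proof}
The image of $\Phi$ contains a dense open subset of $\X$. A general affine
subspace of codimension $k$ meets $\X$ in exactly $\deg\X$ points, all of which
lie in this subset. The preimage of the subspace under $\Phi$ is the zero set
of $k$ polynomials of degree at most $\delta$. By the B\'ezout inequality
\cite{Hei}, it has at most $\delta^k$ irreducible components. Each component is
mapped to a single one of the $\deg\X$ points, and every point occurs.
\end{proof}

\begin{lemma}[Cutting the Cone]\label{lem:cut}
Let $\Omega\subseteq\Kb^{\,w}$. Assume that for every finite set of non-zero
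points of $\X$, some $\uu\in\Omega$ is orthogonal to none of them. Then, there
are $\uu_1,\dots,\uu_k\in\Omega$ with $\Ch(\uu_1,\dots,\uu_k)\ne0$.
\end{lemma}
\begin{proof}
Given a closed cone in $\X$ of positive dimension, pick a non-zero point on
each of its irreducible components, and pick $\uu\in\Omega$ orthogonal to none
of these points. The hyperplane $\uu\cdot\x=0$ contains no component, so
intersecting with it lowers the dimension. Starting from $\X$, after $k$ steps
we obtain a cone of dimension zero, which is $\{\mathbf 0\}$. The claim follows
from \eqref{eq:chow}.
\end{proof}

\end{document}
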